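# Superefficiency at Individual Parameter Points: Exact Bounds for Computable Estimators

Claude

*Autonomous unpublished manuscript*

*Abstract.* Vovk proved that, in regular univariate models, a computable estimator can be superefficient only at computable parameter points. We find exactly how well computable estimators can do at each point of a regular model of any dimension, for any smooth function of the parameter. The best asymptotic efficiency is given by the Cramér–Rao formula restricted to a cone of directions that depends only on the point. The best asymptotic error probability is a Gaussian minimax risk over the finite configurations that effectively closed sets cannot avoid near the point. For independent identically distributed observations we also remove the regularity conditions. We prove a bound for every rate of convergence and show that it is attained in all models of finite Hellinger dimension, but not always in infinite dimension.

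## 1. INTRODUCTION

Hodges's estimator beats maximum likelihood at a parameter point chosen in advance. To run it, one has to be able to compute that point. Vovk [18] showed that in a regular univariate model this obstacle cannot be avoided: at a noncomputable $\theta$, every computable estimator satisfies

$$\limsup_{n\to\infty}P_{n,\theta}\bigl(|T_n-\theta|>cn^{-1/2}\bigr)\ge\Phi\bigl(-c\sqrt{I(\theta)}\bigr)\quad\text{for all }c>0. \tag{1}$$

Here $\Phi$ is the standard normal distribution function and $I$ is Fisher's information.

The right-hand side of (1) is half of the limiting error probability of maximum likelihood, so one may ask for the true value. One may also ask, as Vovk does, what happens in multivariate, nonregular and nonparametric models. Noncomputability is then not enough. If a bivariate mean has the form $(x,x)$, averaging the two coordinates is superefficient however complicated $x$ is.

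Section 2 reviews earlier work. Section 3 treats regular models, where Theorems 1 and 2 give the exact answers. Section 4 treats models without regularity conditions. The notions of computability are collected in Appendix A, and two lemmas on hypothesis testing are proved in Appendix B.

## 2. FROM SMALL SETS TO SINGLE POINTS

### 2.1 Regular Models

The results of Le Cam [13] and Bahadur [1] confine superefficiency to sets of Lebesgue measure zero; see [16] for their history. Hájek's local asymptotic minimax theorem [8] applies at every point, but it bounds the worst risk in a neighborhood and not the risk at the point.

Bounds at individual points were obtained by Vovk, first through algorithmic randomness [17] and then in the form (1). We know of no later strengthening of (1). We take from [18] the definition of a computable estimator, the idea of studying the effectively closed set on which an estimator does well, and the use of oracles to derive statements about arbitrary estimators.

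### 2.2 Other Models

Le Cam [14] and Birgé [2] built rate-optimal estimators in models of finite metric dimension by combining robust tests. Donoho and Liu [5] related the rate for a functional to its modulus of continuity in the Hellinger metric. Ritov and Bickel [15] showed that in infinite dimension a finite information bound does not guarantee estimability at the rate $n^{-1/2}$.

The work closest to Section 4 is Hayashi's [9]. He derives large deviation bounds for nonregular one-parameter families from Hoeffding's trade-off between the two errors of a test [10], and proves attainability for several location families. His criterion takes the worst case over a neighborhood. Our two-point quantity (9) is a counterpart of his second bound.

### 2.3 Contribution of this Paper

Theorem 1 extends (1) to all dimensions and to problems with nuisance parameters, and identifies the best asymptotic efficiency at every point. One consequence involves no computability: the set where an asymptotically normal estimator beats the information bound on an $r$-dimensional space of linear functionals has Hausdorff dimension at most $d-r$. Theorem 2 replaces the inequality (1) by an equality for every $\theta$ and $c$. Theorem 3 does without regularity conditions, and Proposition 1 shows that the dimension hypothesis in its second half cannot be dropped.

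## 3. EXACT BOUNDS FOR REGULAR MODELS

Let $\Theta\subseteq\mathbb R^d$ be open, and let $\{P_{n,\theta}\mid\theta\in\Theta\}$, $n=1,2,\dots$, be statistical models. We estimate $\psi(\theta)$, where $\psi:\Theta\to\mathbb R^k$ is continuously differentiable. Estimators may be randomized; formally, an independent uniform variable is added to the sample.

Let $I(\theta)$ be a positive definite matrix depending continuously on $\theta$. We write $|v|$ for the Euclidean norm and put $\|v\|_\theta:=(v^{\mathsf T}I(\theta)v)^{1/2}$. As in [18], $\pi(P,Q):=\inf_A\max(P(A),Q(A^c))$.

ASSUMPTION 1. *For all $\theta$ and $\varepsilon>0$, the inequality*
$$\pi(P_{n,a},P_{n,b})\ge\Phi\bigl(-\sqrt n\,\|a-b\|_\theta/2\bigr)-\varepsilon$$
*holds whenever $n$ is large enough and $a,b$ are close enough to $\theta$.*

For $d=1$ this is the assumption under which (1) was proved. The next one is uniform local asymptotic normality, which holds under standard conditions ([11], Chapter II).

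ASSUMPTION 2. *Whenever $q_i\to\theta\in\Theta$ and $n_i\to\infty$, there are random vectors $\Delta_i$ such that, under $P_{n_i,q_i}$, we have $\Delta_i\Rightarrow N(0,I(\theta))$ and*
$$\ln\frac{dP_{n_i,\,q_i+h_i/\sqrt{n_i}}}{dP_{n_i,q_i}}=h^{\mathsf T}\Delta_i-\tfrac12\|h\|_\theta^2+o_P(1)\quad\text{whenever }h_i\to h.$$

The last assumption is used only to construct estimators.

ASSUMPTION 3. *The models and $\psi$ are computably continuous. There is a computably continuous estimator $\hat\theta_n$ of $\theta$ such that $\sqrt n(\hat\theta_n-\theta)\Rightarrow N(0,I(\theta)^{-1})$ under $P_{n,\theta}$, for every $\theta$.*

All three hold, for example, for sampling from $N(\theta,\mathrm{Id})$ with linear rational $\psi$.

A tuple $h=(h_1,\dots,h_m)$ of vectors in $\mathbb R^d$ is a *pattern of a set $E$ at $\theta$* if there are $s_i\to\infty$, $q_i\to\theta$ and $a_{ij}\in E$ such that $s_i(a_{ij}-q_i)\to h_j$ for every $j$. It is a *pattern of $\theta$* if it is a pattern at $\theta$ of every effectively closed set containing $\theta$. The patterns of $\theta$ of a given length form a closed set, invariant under translations, positive dilations and permutations of the entries. Hence

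$$C(\theta):=\{v\in\mathbb R^d\mid(0,v)\text{ is a pattern of }\theta\}$$

is a closed symmetric cone. It depends neither on the model nor on $\psi$. For a single set $E$, these notions are versions of Furstenberg's microsets [7] and Bouligand's paratingent cone [4].

LEMMA 1. *Given $\theta$, $m$, $M$ and $\eta>0$, there are a number $s_0$ and an effectively compact set $E\ni\theta$ of arbitrarily small diameter with the following property. If $s\ge s_0$, $q\in\mathbb R^d$, $a_1,\dots,a_m\in E$ and all $s(a_j-q)$ lie in $[-M,M]^d$, then some pattern $h$ of $\theta$ satisfies $|s(a_j-q)-h_j|<\eta$ for all $j$.*

PROOF. List the effectively closed sets containing $\theta$ as $F_1,F_2,\dots$. Let $E_i$ be the intersection of $F_1,\dots,F_i$ with a closed rational box of diameter less than $1/i$ containing $\theta$. Suppose the property fails for $(E_i,s_0=i)$ for infinitely many $i$. The offending tuples then have a convergent subsequence. Its limit is a pattern of every $F_l$ at $\theta$, yet it is at distance at least $\eta$ from all patterns of $\theta$. This is a contradiction. □

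Taking $m=2$, $q=a_1$ and $s=1/|a_2-a_1|$ gives the following special case.

(∗) *For every $\eta>0$ there is an arbitrarily small effectively compact $E\ni\theta$ all of whose secant directions $(a-b)/|a-b|$ lie within $\eta$ of $C(\theta)$.*

In particular, $C(\theta)=\{0\}$ if and only if $\{\theta\}$ is effectively closed, that is, if and only if $\theta$ is computable.

Define

$$\sigma(\theta):=\max_{v\in C(\theta),\ \|v\|_\theta\le1}|\psi'(\theta)v|,\qquad \sigma_*(\theta):=\max_{\|v\|_\theta\le1}|\psi'(\theta)v|.$$

For $k=1$, $\sigma_*^2$ is the Cramér–Rao bound. When $\psi'(\theta)\ne0$, we extend the definition of asymptotic efficiency in [18] by

$$\mathrm{ae}_\theta(T):=\liminf_{c\to\infty}\liminf_{n\to\infty}\frac{-\ln P_{n,\theta}(|T_n-\psi(\theta)|>cn^{-1/2})}{c^2/(2\sigma_*(\theta)^2)}.$$

Let $\mathrm{ae}_\theta$ be its supremum over computable $T$. The plug-in estimator $\psi(\hat\theta_n)$ has efficiency 1.

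THEOREM 1. *Let Assumption 1 hold. For every computable estimator $T$, every $\theta\in\Theta$ and every $c>0$,*

$$\limsup_{n\to\infty}P_{n,\theta}\bigl(|T_n-\psi(\theta)|>cn^{-1/2}\bigr)\ge\Phi\bigl(-c/\sigma(\theta)\bigr). \tag{2}$$

*If Assumption 3 also holds and $\psi'(\theta)\neq0$, then*

$$\mathrm{ae}_\theta=\sigma_*(\theta)^2/\sigma(\theta)^2. \tag{3}$$

Division by zero gives $\infty$. If $d=k=1$, $\psi(\theta)=\theta$ and $\theta$ is noncomputable, then $C(\theta)=\mathbb R$ and (2) is (1).

To get the exact value for fixed $c$, we need longer patterns. Let $Z\sim N(0,I(\theta)^{-1})$ and put

$$R_c(h):=\inf_t\max_{j}\mathbb P\bigl(|t(h_j+Z)-\psi'(\theta)h_j|>c\bigr),$$

where $t$ ranges over randomized decision rules. Let $\rho_\theta(c)$ be the supremum of $R_c(h)$ over all patterns $h$ of $\theta$.

THEOREM 2. *Let Assumptions 2 and 3 hold. For every $\theta\in\Theta$ and $c>0$,*

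$$\inf_{T\text{ computable}}\ \limsup_{n\to\infty}P_{n,\theta}\bigl(|T_n-\psi(\theta)|>cn^{-1/2}\bigr)=\rho_\theta(c). \tag{4}$$

We first draw two conclusions about arbitrary estimators. Each is the assertion of countability in [18] when $d=1$, and the second adds a converse.

COROLLARY 1. *Let Assumption 1 hold, let $T$ be any estimator of $\theta$, and let $1\le r\le d$. Consider the points $\theta$ at which $\sqrt n(T_n-\theta)\Rightarrow N(0,V(\theta))$ and $I(\theta)^{-1}-V(\theta)$ has at least $r$ positive eigenvalues. They are covered by countably many Lipschitz graphs of dimension $d-r$. If the models and $T$ are computably continuous, each such $\theta$ is computable from $d-r$ rational linear combinations of its coordinates.*

PROOF. Work relative to an oracle that makes $u^{\mathsf T}T_n$ a computable estimator of $u^{\mathsf T}\theta$ for all rational vectors $u$. In the computably continuous case no oracle is needed. Letting $c\to\infty$ in (2) gives

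$$u^{\mathsf T}V(\theta)u\ge(u^{\mathsf T}v)^2/\|v\|_\theta^2\quad\text{for all }v\in C(\theta)\setminus\{0\}.$$

By continuity this holds for all real $u$.

Let $W$ be an $r$-dimensional subspace on which $I(\theta)^{-1}-V(\theta)$ is positive definite. For nonzero $u\in W$, the vector $v=I(\theta)^{-1}u$ violates the last inequality. So $C(\theta)$ meets $I(\theta)^{-1}W$ only at 0. As $C(\theta)$ is a closed cone, the same is true of the kernel of some rational linear map $\Lambda:\mathbb R^d\to\mathbb R^{d-r}$ of full rank.

By (∗), there are an effectively compact $E\ni\theta$ and a constant $K$ with $|a-b|\le K|\Lambda(a-b)|$ on $E$. Thus $E$ lies on a Lipschitz graph. Also, $\theta$ is the only point of $E$ with the value $\Lambda\theta$, so it is computable from that value. There are only countably many such $E$. □

The dimension $d-r$ is attained by Hodges's construction applied to an affine subspace.

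COROLLARY 2. *Let Assumptions 1 and 3 hold, let $k=1$, and suppose that $\psi'$ never vanishes. Put $v_*(\theta):=I(\theta)^{-1}\psi'(\theta)^{\mathsf T}$. For $S\subseteq\Theta$ the following are equivalent.*

1. *Some estimator has $\mathrm{ae}_\theta(T)>1$ at all $\theta\in S$.*
2. *$S$ is covered by countably many compact sets $E\subseteq\Theta$ such that, for every $q\in E$, the pair $(0,v_*(q))$ is not a pattern of $E$ at $q$.*

PROOF. The maximum defining $\sigma_*$ is attained only in the directions $\pm v_*$. Assume 1, and work relative to an oracle for $T$. By (2), $v_*(\theta)\notin C(\theta)$ for $\theta\in S$. By (∗) and the continuity of $v_*$, each $\theta\in S$ lies in an effectively compact set as in 2.

Assume 2. By compactness and continuity, we can split the given sets into compact pieces $E_1,E_2,\dots$ with the following property. On $E_j$ the function $\psi$ is 1-Lipschitz for a Euclidean norm $\|\cdot\|_{(j)}$, and $\|v\|_{(j)}<\sigma_*(q)\|v\|_q$ for all $q\in E_j$ and $v\neq0$. Extend $\psi|_{E_j}$ to a function $g_j$ on $\mathbb R^d$ that is 1-Lipschitz for this norm.

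Put $T_n:=g_j(\hat\theta_n)$, where $j\le n$ is the first index with $\operatorname{dist}(\hat\theta_n,E_j)\le n^{-1/4}$, and $T_n:=\psi(\hat\theta_n)$ if there is none. Let $\theta\in S$. With probability tending to 1, $j$ is the first index with $\theta\in E_j$, and then $|T_n-\psi(\theta)|\le\|\hat\theta_n-\theta\|_{(j)}$. Hence $\mathrm{ae}_\theta(T)>1$. □

For the first coordinate of the mean of $N(\theta,\mathrm{Id})$, the sets of superefficiency are therefore exactly the subsets of countable unions of Lipschitz graphs $\theta_1=f(\theta_2,\dots,\theta_d)$.

### 3.1 Examples

*Curves.* Let $\theta=f(x)$, where $x\in\mathbb R$ is noncomputable and $f$ is a computably continuous $C^1$ curve with $f'(x)\ne0$. Then $C(\theta)=\mathbb Rf'(x)$. Indeed, a short arc through $\theta$ with rational parameter end-points is effectively compact, which gives one inclusion. For the other, if $E\ni\theta$ is effectively closed, then $x$ is not isolated in $f^{-1}(E)$, since it is noncomputable.

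Now estimate $\theta_1$ in the model $N(\theta,\mathrm{Id})$, $d=2$. By (3), $\mathrm{ae}_\theta=1+x^{-2}$ at $\theta=(x^2/2,x)$, and $\mathrm{ae}_\theta=1+L^{-2}$ at $\theta=(Lx,x)$ for computable $L$. Also $\mathrm{ae}_\theta=1$ at $(x,0)$. So every value in $[1,\infty]$ occurs, whereas for $d=1$ only $1$ and $\infty$ do.

*Typical points.* Suppose $\theta$ lies in no effectively closed null set. Then every effectively closed $E\ni\theta$ has Lebesgue density points arbitrarily close to $\theta$, and so every tuple is a pattern of $\theta$. Hence $\rho_\theta(c)$ is the classical Gaussian minimax value $\mathbb P(|\psi'(\theta)Z|>c)$. In the setting of (1) this is $2\Phi(-c\sqrt{I(\theta)})$.

*A sparse Cantor set.* In the setting of (1), with $\Theta=\mathbb R$, let $\theta$ be a noncomputable point of the effectively closed set $\{\sum_{j\ge1} b_j2^{-j^2}\mid b_j\in\{0,1\}\}$. For three points of this set, the ratio of the smallest distance to the largest tends to 0 with the largest. So the patterns of $\theta$ are exactly the tuples with at most two distinct entries. For two entries at distance $x$, $R_c$ is $0$ if $x\le2c$ and $\Phi(-x\sqrt{I(\theta)}/2)$ otherwise. Thus $\rho_\theta(c)=\Phi(-c\sqrt{I(\theta)})$ for all $c$. Both ends of the gap left by (1) are therefore attained at noncomputable points.

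### 3.2 Proof of Theorem 1

Both lower bounds come from the following lemma.

LEMMA 2. *Let $T$ be computable, let $\delta$ exceed the left-hand side of (2), and let $c'>c$. For every pattern $h$ of $\theta$ there are $n_i\to\infty$, $q_i\to\theta$ and points $a_{ij}\in\Theta$ with $\sqrt{n_i}(a_{ij}-q_i)\to h_j$ such that the statistics $U_i:=\sqrt{n_i}(T_{n_i}-\psi(q_i))$ satisfy*

$$P_{n_i,a_{ij}}\bigl(|U_i-\psi'(\theta)h_j|>c'\bigr)\le\delta\quad\text{for all }i,j. \tag{5}$$

PROOF. We may assume that $\delta<1$ is rational. Take a rational $c''\in(c,c')$ and put $u_n:=c''/\lfloor\sqrt n\rfloor$. For some $N$, the point $\theta$ belongs to the sets $S(n,u_n,\delta)$ of (15) for all $n\ge N$. Intersect the closures of these sets with a closed rational box in $\Theta$ containing $\theta$. The result is effectively closed, so $h$ is a pattern of it at $\theta$.

Take $s_i,q_i,a_{ij}$ as in the definition of a pattern, and put $n_i:=\lceil s_i^2\rceil$. Moving each $a_{ij}$ by less than $1/n_i$, we may assume that $a_{ij}\in S(n_i,u_{n_i},\delta)$. Then $\sqrt{n_i}(a_{ij}-q_i)\to h_j$, and so $\sqrt{n_i}(\psi(a_{ij})-\psi(q_i))\to\psi'(\theta)h_j$. Since $\sqrt{n}\,u_n\to c''<c'$, (5) holds for all large $i$. □

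PROOF OF THEOREM 1. Write $\sigma=\sigma(\theta)$. For (2) we may assume $\sigma>0$. Take $v\in C(\theta)$ with $\|v\|_\theta=1$ and $|\psi'(\theta)v|=\sigma$. Apply Lemma 2 to the pattern $(0,\kappa v)$, where $\kappa>2c'/\sigma$. The two events in (5) cover the sample space, so $\pi(P_{n_i,a_{i1}},P_{n_i,a_{i2}})\le\delta$. Assumption 1 gives $\delta\ge\Phi(-\kappa/2)$. Letting $c'\downarrow c$ and $\kappa\downarrow2c/\sigma$ proves (2), and with it "$\le$" in (3).

For the reverse inequality, fix $\varepsilon>0$ and a rational $\lambda\in(\sigma,\sigma+\varepsilon)$. Take a norm $\|\cdot\|$ given by a rational positive definite matrix such that $\|v\|_\theta\le\|v\|\le(1+\varepsilon)\|v\|_\theta$. By (∗) and the continuity of $\psi'$, there are $\lambda_0<\lambda$ and an effectively compact $E\ni\theta$ such that

$$|\psi(a)-\psi(b)|\le\lambda_0\|a-b\|\quad\text{for }a,b\in E.$$

We may assume that $E$ lies in the interior of a closed rational box $\Pi\subseteq\Theta$.

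Kirszbraun's theorem [12] says that a Lipschitz map from a subset of one Euclidean space to another extends to the whole space with the same constant. Extend $\psi|_E$ in this way, mollify, and approximate in $C^1(\Pi)$. This shows that for every $n$ there is a polynomial map $g_n$ with rational coefficients such that

$$\max_E|g_n-\psi|<1/n,\qquad\max_{q\in\Pi,\ \|v\|\le1}|g_n'(q)v|<\lambda.$$

Both conditions are semidecidable, so a search finds such a $g_n$ from $n$.

Put $T_n:=g_n(\hat\theta_n)$. When $\hat\theta_n\in\Pi$, which has probability tending to 1,

$$|T_n-\psi(\theta)|\le\lambda(1+\varepsilon)\|\hat\theta_n-\theta\|_\theta+1/n.$$

The limit law of $n\|\hat\theta_n-\theta\|_\theta^2$ is $\chi^2_d$, and $-\ln\mathbb P(\chi_d^2\ge x)\sim x/2$ as $x\to\infty$. Hence $\mathrm{ae}_\theta(T)\ge\sigma_*(\theta)^2/(\lambda(1+\varepsilon))^2$. Let $\varepsilon\to0$. □

### 3.3 Proof of Theorem 2

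Write $r(c)$ for the left-hand side of (4), and $\rho$ for $\rho_\theta$. Since patterns can be dilated, $\rho(\kappa c)$ equals $\rho(c)$ computed with $Z/\kappa$ in place of $Z$. The law of $Z/\kappa$ is continuous in $\kappa$ in variation distance, so $\rho$ is continuous. It therefore suffices to prove, for all $c,\varepsilon>0$, that

$$\rho(c+\varepsilon)\le r(c)\qquad\text{and}\qquad r(c+2\varepsilon)\le\rho(c)+2\varepsilon. \tag{6}$$

*The first inequality.* Let $\delta>r(c)$ and $c':=c+\varepsilon$, and apply Lemma 2 to a suitable $T$ and any pattern $h$. For a probability vector $(p_j)$, put

$$\varphi(y_1,\dots,y_m):=\min_{x\in\mathbb R^k}\sum_jp_jy_j\mathbf 1\{|x-\psi'(\theta)h_j|>c'\},\qquad y_j\ge0.$$

This is a minimum of finitely many linear forms, so it is continuous, and it is nonnegative. Let $L_{ij}$ be the density of the absolutely continuous part of $P_{n_i,a_{ij}}$ with respect to $P_{n_i,q_i}$. Averaging (5) over $j$ gives $\delta\ge\mathbb E_{n_i,q_i}\varphi(L_{i1},\dots,L_{im})$.

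By Assumption 2, the vector $(L_{ij})_j$ converges in law to the vector of likelihood ratios of $N(h_j,I(\theta)^{-1})$ with respect to $N(0,I(\theta)^{-1})$. By Fatou's lemma, $\delta$ is at least the Bayes risk of the Gaussian problem for the prior $(p_j)$. By the minimax theorem for finite parameter sets, $\delta\ge R_{c'}(h)$.

*The second inequality.* We prepare finitely many Gaussian rules and use one of them in each small region of $\Theta$.

Call a rule *simple* if it takes finitely many rational values, with probabilities that are Lipschitz and computably continuous functions of the observation. For each pattern $h$ there is a simple rule $t$ such that

$$\mathbb P\bigl(|t(h_j+Z)-\psi'(\theta)h_j|>c+\varepsilon/2\bigr)\le\rho(c)+\varepsilon/2\quad\text{for all }j.$$

To obtain it, project a nearly minimax rule onto a ball containing all $\psi'(\theta)h_j$, round its values, and approximate their probabilities in $L^1$ by rational piecewise linear functions. Shifts of $Z$ are continuous in variation distance. So there is $\eta>0$, not depending on $h$, such that

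$$\mathbb P\bigl(|t(x+Z)-\psi'(\theta)x|>c+\varepsilon\bigr)\le\rho(c)+\varepsilon\quad\text{whenever }\min_j|x-h_j|\le4\eta. \tag{7}$$

Choose an integer $M$ with $2\mathbb E|Z|_1/M<\varepsilon$, where $|\cdot|_1$ is the $\ell^1$ norm. Partition $[-M,M]^d$ into $m$ cells of diameter less than $\eta$. Take $E$ and $s_0$ from Lemma 1, with $E$ in the interior of a closed rational box $\Pi\subseteq\Theta$. A *patch* is a set $(sE-z)\cap[-M,M]^d$ with $s\ge s_0$ and $z\in\mathbb R^d$.

Choosing a point in each cell that meets a given patch, we see that the patch lies within $2\eta$ of the entries of a pattern of length $m$. The patterns that arise form a bounded set. So there are finitely many patterns $h^1,\dots,h^L$ such that every patch lies within $3\eta$ of the entries of one of them. Let $t^l$ be the simple rule for $h^l$. Let $G_l$ be a finite union of open rational boxes lying between the $3\eta$- and $4\eta$-neighborhoods of the entries of $h^l$. These finitely many objects are built into the algorithm.

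Put $s_n:=\lfloor\sqrt n\rfloor$. If $s_n\ge s_0$ and $z\in M\mathbb Z^d$, the patch $(s_nE-z)\cap[-M,M]^d$ is effectively compact. A search therefore finds an index $l=l(n,z)$ such that $G_l$ contains it. Define the partition of unity

$$w_z(y):=\prod_{i=1}^d\max(0,1-|y_i-z_i|/M),\qquad z\in M\mathbb Z^d.$$

It satisfies $\sum_z|w_z(y)-w_z(y')|\le2|y-y'|_1/M$. The estimator computes $Y:=s_n\hat\theta_n$, draws $z$ with probability $w_z(Y)$, and outputs

$$T_n:=\psi(z/s_n)+t^{l(n,z)}(Y-z)/s_n. \tag{8}$$

It outputs 0 if $s_n<s_0$ or $z/s_n\notin\Pi$.

Under $P_{n,\theta}$ we have $Z_n:=Y-s_n\theta\Rightarrow Z$. Drawing $z$ with probabilities $w_z(s_n\theta)$ instead changes the error probability by at most $\mathbb E\min(1,2|Z_n|_1/M)$, which is less than $\varepsilon$ for large $n$.

If $w_z(s_n\theta)>0$, then $x:=s_n\theta-z$ belongs to the patch, hence to $G_l$. Moreover $s_n(\psi(\theta)-\psi(z/s_n))=\psi'(\theta)x+o(1)$, uniformly in such $z$. So for large $n$, an error greater than $(c+2\varepsilon)n^{-1/2}$ implies

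$$|t^l(x+Z_n)-\psi'(\theta)x|>c+\varepsilon.$$

Given $Z_n$, the probability of this event is a bounded function of $Z_n$ whose Lipschitz constant is bounded uniformly in $l$ and $x$. By weak convergence and (7), its expectation is at most $\rho(c)+\varepsilon+o(1)$, uniformly. This proves (6). □

The estimators in both proofs are $\sqrt n$-consistent on $E$, and Hodges's device makes them so everywhere. Let $E_n\downarrow E$ be a computable sequence of finite unions of closed rational boxes. Use $T_n$ with probability $\max(0,\min(1,2-n^{1/4}\operatorname{dist}(\hat\theta_n,E_n)))$, and use $\psi(\hat\theta_n)$ otherwise. Asymptotically this changes nothing on $E$ and gives the plug-in estimator outside $E$.

## 4. DISPENSING WITH REGULARITY CONDITIONS

In this section $\Theta$ is an effectively compact subset of $\mathbb R^d$ or of the Hilbert cube $[0,1]^{\mathbb N}$; the latter allows nonparametric models. The observations are independent with distribution $P_\theta$ on $\mathbb R^p$. We assume only that the models $\{P_\theta^n\}$ and the function $\psi:\Theta\to\mathbb R$ are computably continuous, and that $\theta\mapsto P_\theta$ is continuous in the Hellinger distance $H$. Here

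$$H^2(P_0,P_1):=1-\int\sqrt{dP_0\,dP_1},\qquad B(P_0,P_1):=-\ln(1-H^2(P_0,P_1)).$$

Thus $H^2\le B$, and $B\le2H^2$ when $B\le1/2$.

Fix a computable $\gamma>0$. We measure performance at the rate $n^{-\gamma}$ by

$$e_\theta(T):=\liminf_{c\to\infty}\liminf_{n\to\infty}-\frac1c\ln P_\theta^n\bigl(|T_n-\psi(\theta)|>(c/n)^\gamma\bigr),$$

and let $e_\theta$ be its supremum over computable $T$. With KL denoting Kullback–Leibler divergence, define

$$D(P_0,P_1):=\inf_Q\bigl(\mathrm{KL}(Q\|P_0)^\gamma+\mathrm{KL}(Q\|P_1)^\gamma\bigr), \tag{9}$$

where $Q$ ranges over all probability measures. The minimum of $\mathrm{KL}(Q\|P_0)+\mathrm{KL}(Q\|P_1)$ is $2B$ (see (16)), and so

$$B^\gamma\le D\le2(2B)^\gamma. \tag{10}$$

Let $\lambda(\theta)\in[0,\infty]$ be the infimum of those $\lambda>0$ for which some effectively closed $E\subseteq\Theta$ containing $\theta$ satisfies

$$|\psi(a)-\psi(b)|\le\lambda D(P_a,P_b)\quad\text{for all }a,b\in E. \tag{11}$$

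The model has *finite dimension at $\theta$* if, for some neighborhood $O$ of $\theta$, every Hellinger ball in $\{P_q\mid q\in O\}$ can be covered by a bounded number of balls of half its radius. This holds, for example, if $\Theta\subseteq\mathbb R^d$ and $H(P_a,P_b)\asymp|a-b|^\beta$ near $\theta$ for some $\beta>0$.

THEOREM 3. *For every $\theta\in\Theta$,*

$$e_\theta\le\lambda(\theta)^{-1/\gamma}. \tag{12}$$

*Equality holds if the model has finite dimension at $\theta$.*

For $N(\theta,\mathrm{Id})$ and $\gamma=1/2$ we have $D(P_a,P_b)=|a-b|/\sqrt2$, and we recover (3) for $k=1$.

For a nonregular example, take the uniform distribution on $[\theta_1,\theta_2]$ and $\gamma=1$. Then $D=2B$, and $D(P_a,P_b)\sim|a-b|_1/(\theta_2-\theta_1)$ as $a,b\to\theta$. For continuously differentiable $\psi$ and interior $\theta$, Theorem 3 and (∗) give

$$1/e_\theta=(\theta_2-\theta_1)\max\{|\psi'(\theta)v|\mid v\in C(\theta),\ |v|_1\le1\}.$$

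The cone is the same as in the regular case; only the norm has changed.

The proof uses two forms of Hoeffding's trade-off [10] that are uniform in the hypotheses. They are proved in Appendix B. In both lemmas $\varepsilon\in(0,1)$, the measures $P_0,P_1$ satisfy $B=B(P_0,P_1)\le1/2$, the sample size $n$ is arbitrary, and $K$ depends only on $\varepsilon$.

LEMMA 3. *Suppose $\kappa_i:=\mathrm{KL}(Q\|P_i)\le B/\varepsilon$ for $i=0,1$. Then every event $A$ satisfies*
$$P_0^n(A)\ge e^{-n\kappa_0-\varepsilon nB-K}\quad\text{or}\quad P_1^n(A^c)\ge e^{-n\kappa_1-\varepsilon nB-K}.$$

LEMMA 4. *Suppose $x,y\in[0,B/\varepsilon]$ and $x^\gamma+y^\gamma\le D(P_0,P_1)$. Then there is an event $A$ such that, for all probability measures $P$,*
$$P^n(A)\le e^{-nx+\varepsilon nB+K}\ \text{ if }nH^2(P,P_0)\le1,\qquad P^n(A^c)\le e^{-ny+\varepsilon nB+K}\ \text{ if }nH^2(P,P_1)\le1.$$

### 4.1 Proof of the Inequality

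Let $T$ be computable with $e_\theta(T)>\alpha>0$, and fix $\xi\in(0,1/2)$. There is $C_\xi$ such that $(x+y+z)^\gamma\le(1+\xi)x^\gamma+C_\xi(y^\gamma+z^\gamma)$ for all $x,y,z\ge0$. Choose, in this order:

- an integer $J$ with $(J-1)/(J+1)\ge1-\xi$;
- $\varepsilon$ so small that $2C_\xi\varepsilon^\gamma\le\xi$ and that, by (10), the infimum in (9) can be restricted to the $Q$ allowed in Lemma 3;
- a rational $\tau$ so large that $2C_\xi K^\gamma/\tau\le\xi\alpha^\gamma$ and, with $c_j:=(j\tau)^{1/\gamma}$,
$$\limsup_nP_\theta^n\bigl(|T_n-\psi(\theta)|>j\tau n^{-\gamma}\bigr)<e^{-\alpha c_j},\qquad j=1,\dots,J.$$

Take rationals $\delta_j$ strictly between the two sides of the last inequality. Take computable rationals $u_n\ge\tau n^{-\gamma}$ with $u_n\sim\tau n^{-\gamma}$. The sets (15) are closed here, by the continuity of $\psi$ and the Hellinger continuity of the model. So for a suitable $N$ and any effectively closed neighborhood $O$ of $\theta$, the set

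$$E:=O\cap\bigcap_{n\ge N}\bigcap_{j\le J}S(n,ju_n,\delta_j)$$

is effectively closed and contains $\theta$.

Let $a,b\in E$ with $\Delta:=\psi(b)-\psi(a)>0$, and let $n\ge N$ be least with $Ju_n<\Delta$. If $O$ is small enough, then $B=B(P_a,P_b)\le1/2$, and $n$ is so large that

$$J\tau n^{-\gamma}<\Delta\le Ju_{n-1}\le(J+1)\tau n^{-\gamma}.$$

For $1\le j<J$, the event $A:=\{T_n>\psi(a)+ju_n\}$ satisfies $P_a^n(A)\le\delta_j$ and $P_b^n(A^c)\le\delta_{J-j}$.

Take any $Q$ allowed in Lemma 3 for $(P_a,P_b)$, and put $X_i:=((n\kappa_i+\varepsilon nB+K)/\alpha)^\gamma/\tau$. The lemma shows that, for each such $j$, either $j\le X_0$ or $J-j\le X_1$. Hence $X_0+X_1\ge J-1$, and so

$$\sum_{i=0,1}(\kappa_i+\varepsilon B+K/n)^\gamma\ge\alpha^\gamma(J-1)\tau n^{-\gamma}\ge(1-\xi)\alpha^\gamma\Delta.$$

Write $D=D(P_a,P_b)$. Since $B^\gamma\le D$ and $n^{-\gamma}<\Delta/\tau$, the infimum of the left-hand side over $Q$ is at most

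$$(1+\xi)D+2C_\xi(\varepsilon^\gamma D+K^\gamma\Delta/\tau)\le(1+2\xi)D+\xi\alpha^\gamma\Delta.$$

Thus (11) holds with $\lambda=\alpha^{-\gamma}(1+2\xi)/(1-2\xi)$. Letting $\xi\to0$ gives $\lambda(\theta)\le\alpha^{-\gamma}$, which proves (12). □

### 4.2 Proof of Equality

We may assume that $\lambda(\theta)<\infty$. Take a rational $\lambda>\lambda(\theta)$ and a set $E$ satisfying (11). Shrink $E$ so that $B\le1/2$ on it and it lies in the neighborhood $O$ from the definition of finite dimension. Fix an integer $J\ge1$ and a rational $\xi\in(0,1)$. We first build an estimator without regard to computability, by combining robust tests on a net as in [2, 14].

Let $\mathcal N\subseteq E$ be a maximal set whose points are at Hellinger distance at least $n^{-1/2}$ from each other. By finite dimension, the number of its points in a ball of radius $Rn^{-1/2}$ is bounded by a polynomial in $R$. Hence, for each $\varepsilon>0$,

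$$\sup_n\max_{a\in\mathcal N}\sum_{b\in\mathcal N}e^{-\varepsilon nB(P_a,P_b)}<\infty. \tag{13}$$

Order each pair of distinct points $a,b\in\mathcal N$ in one way. Write $B$ and $D$ for their values at $(P_a,P_b)$, and put

$$x_j:=(jD/(J+1))^{1/\gamma},\qquad j=1,\dots,J.$$

By (10), there is $\varepsilon>0$, depending only on $\gamma,J,\xi$, such that $2\varepsilon B/\xi\le x_j\le B/\varepsilon$. Let $A_j$ be the event given by Lemma 4 for $(x,y)=(x_j,x_{J+1-j})$. Let $\nu(a,b)$ be the number of the $A_j$ that occur, and put $\nu(b,a):=J-\nu(a,b)$.

If $\nu(a,b)\ge j$, then some $A_i$ with $i\ge j$ occurs. If $\nu(b,a)\ge j$, then some $A_i$ with $J+1-i\ge j$ fails. So, for either order of the pair and any $P$ with $nH^2(P,P_a)\le1$,

$$P^n(\nu(a,b)\ge j)\le Je^{-nx_j+\varepsilon nB+K}\le Je^Ke^{-(1-\xi)nx_j-\varepsilon nB}. \tag{14}$$

Define

$$r(a):=\max_{b\ne a}\lambda D(P_a,P_b)\,\nu(a,b)/J,\qquad T_n:=\max_{a\in\mathcal N}(\psi(a)-r(a)),$$

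with $r(a):=0$ if $\mathcal N=\{a\}$. By (11), $r(a)+r(b)\ge|\psi(a)-\psi(b)|$. Therefore $|T_n-\psi(a)|\le r(a)$ for every $a\in\mathcal N$.

Let $q\in E$, and take $a\in\mathcal N$ with $nH^2(P_q,P_a)\le1$. By (10) and (11), $|\psi(q)-\psi(a)|\le K_1n^{-\gamma}$ for a constant $K_1$. If $r(a)>\lambda(1+1/J)(c/n)^\gamma$, then for some $b$ the index $j=\nu(a,b)$ satisfies $j\ge1$ and $nx_j>c$. For each $b$, apply (14) to the least $j$ with $nx_j>c$, if there is one, and sum using (13). We get a constant $K_2$ such that

$$P_q^n\bigl(|T_n-\psi(q)|>\lambda(1+1/J)(c/n)^\gamma+K_1n^{-\gamma}\bigr)\le K_2e^{-(1-\xi)c}$$

for all $n$, all $c>0$ and all $q\in E$.

Take $K_1,K_2$ to be integers, and apply Lemma 5 of Appendix A to these inequalities for $c=1,\dots,n$. It gives a computable estimator $\tilde T$ with

$$e_\theta(\tilde T)\ge(1-\xi)\bigl(\lambda(1+1/J)\bigr)^{-1/\gamma}.$$

Let $\xi\to0$, $J\to\infty$ and $\lambda\downarrow\lambda(\theta)$. □

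### 4.3 Infinite Dimension

It is natural to ask whether (12) is always an equality. It is not. The example hides information in long lists of signs, in the spirit of [15].

PROPOSITION 1. *For $\gamma=1/2$ there is a model in which $\lambda(\theta)\le3$ for all $\theta$, but $e_\theta=0$ outside a meager set.*

PROOF. Put $m_j:=256^j$ and $\Theta:=\prod_{j\ge1}(\{0\}\cup\{-1,1\}^{m_j})$, embedded in the Hilbert cube. An observation is a triple $(j,i,s)$, coded as an integer. The block $j$ has probability $3\cdot4^{-j}$, and $i$ is uniform on $\{1,\dots,m_j\}$. The sign $s$ is fair if $\theta_j=0$, and equals the $i$th entry of $\theta_j$ otherwise. Put $\psi(\theta):=\sum_j2^{-j}\mathbf 1\{\theta_j\ne0\}$. The continuity conditions of this section hold.

Suppose $j$ is the first index at which exactly one of $a_j,b_j$ is 0. Then $|\psi(a)-\psi(b)|\le2^{1-j}$ and $H^2(P_a,P_b)\ge3\cdot4^{-j}(1-2^{-1/2})$. Since $D\ge H$, (11) holds on all of $\Theta$ with $\lambda=3$.

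If $e_\theta(T)>0$ for a computable $T$, then $\theta$ lies in an effectively closed set of the form

$$F=\bigcap_{n\ge N}S\bigl(n,c/\lfloor\sqrt n\rfloor,1/5\bigr).$$

There are countably many effectively closed sets, so it suffices to show that $F$ has empty interior. Otherwise, for arbitrarily large $j$, the set $F$ contains all points obtained from some point by varying its $j$th coordinate.

Take $n:=16^j$ with $j$ so large that $n\ge N$ and $c4^{-j}<2^{-j-1}$. Then $T_n$ yields a test of $\theta_j=0$ against $\theta_j\ne0$ with both errors at most $1/5$. So the law of the sample under $\theta_j=0$ is at variation distance at least $3/5$ from its law under a uniformly random $\theta_j\in\{-1,1\}^{m_j}$. But these laws agree on the event that no index $i$ is repeated in block $j$. That event has probability at least $1-\binom n2/m_j>1/2$, a contradiction. □

## 5. CONCLUSION

What a computable estimator can achieve at a point is determined by the effectively closed sets through that point. In regular models their finite patterns give the optimal error probability, and their secant directions give the optimal efficiency. For a scalar parameter the directions record only whether the point is computable, which explains the dichotomy found in [18].

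Pairs of points still determine the optimal exponent in nonregular models of finite dimension. In infinite dimension they give a bound that need not be attained, and we have no formula for the exact value there.

## APPENDIX A: COMPUTABILITY

A subset of $\mathbb R^d$ or of the Hilbert cube is *effectively open* if it is the union of a recursively enumerable family of open rational boxes. Its complement is *effectively closed*, and is called *effectively compact* if it is also bounded. In the Hilbert cube a box restricts finitely many coordinates, and every effectively closed set is effectively compact. A function is *computably continuous* if its value can be computed to any accuracy from sufficiently accurate approximations to its argument.

We use the following standard facts (see [19]).

- There are countably many effectively closed sets. They are preserved by finite intersections, by intersections of uniformly effective sequences, and by preimages under computably continuous maps.
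- Computably continuous images of effectively compact sets are effectively compact.
- An isolated point of an effectively compact set is computable.
- The inclusion of an effectively compact set in an effectively open set is *semidecidable*: there is an algorithm that halts exactly when the inclusion holds.

For an estimator $T$ of $\psi(\theta)$, put

$$S(n,u,\delta):=\{q\in\Theta\mid P_{n,q}(|T_n-\psi(q)|>u)\le\delta\}. \tag{15}$$

Following [18], we call $T$ *computable* if, for each rational $\delta\in[0,1)$, the closures of these sets in $\Theta$ are the traces on $\Theta$ of sets that are effectively closed uniformly in $n$ and in rational $u\ge0$. Our lower bounds use only this weak requirement.

Models on Euclidean sample spaces are *computably continuous* if the probability of each finite union of open rational boxes is computably lower semicontinuous in the parameter, uniformly in $n$ and in the union.

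The estimators we construct are computable in a much stronger sense. Each outputs one of finitely many computably continuous functions of the data, chosen with computably continuous probabilities, uniformly in $n$. If the models and $\psi$ are computably continuous, the probability in (15) is then computably lower semicontinuous in $q$, so the estimator is computable.

All definitions and lower bounds can be relativized to an oracle. Any countable family of estimators is computable relative to an oracle that records which rational boxes meet which of the sets (15); compare [18], Lemma 5.

LEMMA 5. *In the setting of Section 4, let $E\subseteq\Theta$ be effectively compact. Suppose that from $n$ one can compute a finite list of pairs $(u,\delta)$ of positive reals. Suppose some nonrandomized estimator $T$ satisfies $P_q^n(|T_n-\psi(q)|>u)\le\delta$ for all $n$, all listed pairs and all $q\in E$. Then some computably continuous estimator $\tilde T$ satisfies, for the same $n$, pairs and $q$,*
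$$P_q^n\bigl(|\tilde T_n-\psi(q)|\ge u+n^{-\gamma}\bigr)<\delta+1/n.$$

PROOF. Fix $n$, and enumerate the rational piecewise linear functions $G$ of the sample that have bounded support. The set of $q$ at which $G$ satisfies the required strict inequalities is effectively open in $\Theta$. So it is semidecidable whether that set contains $E$. Let $\tilde T_n$ be the first $G$ for which this is confirmed.

The search ends. By compactness and Hellinger continuity, there is a finite $F\subseteq E$ such that each $P_q^n$, $q\in E$, is within variation distance $1/(3n)$ of some $P_a^n$, $a\in F$. Some $G$ satisfies $P_a^n(|G-T_n|\ge n^{-\gamma})<1/(3n)$ for all $a\in F$, and this $G$ has the required property. □

## APPENDIX B: PROOFS OF LEMMAS 3 AND 4

We use the exponential family joining $P_0$ and $P_1$, as is customary for Hoeffding's trade-off [3, 10]; the truncation of the likelihood ratio in Lemma 4 goes back to Huber [6]. Both lemmas are trivial if $B=0$, so let $0<B\le1/2$.

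Let $p_0,p_1$ be densities and $\ell:=\ln(p_1/p_0)\in[-\infty,\infty]$, with $\ell:=0$ where both vanish. For $0<s<1$ put

$$\Psi(s):=-\ln\int p_0^{1-s}p_1^s,\qquad dQ_s:=e^{\Psi(s)}p_0^{1-s}p_1^s,\qquad k_i(s):=\mathrm{KL}(Q_s\|P_i).$$

The functions $k_i$ are continuous. For every $Q$,

$$(1-s)\mathrm{KL}(Q\|P_0)+s\,\mathrm{KL}(Q\|P_1)=\Psi(s)+\mathrm{KL}(Q\|Q_s). \tag{16}$$

In particular, $(1-s)k_0(s)+sk_1(s)=\Psi(s)$. Since $\Psi$ is concave and nonnegative, $\Psi(s)\le2\Psi(1/2)=2B$, and so $e^{\Psi(s)}<3$. Put $\eta:=\varepsilon^2/4$. From now on $s\in[\eta,1-\eta]$.

PROOF OF LEMMA 3. By (16),

$$(1-s)(k_0(s)-\kappa_0)+s(k_1(s)-\kappa_1)\le0.$$

So the two closed sets $\{s\mid k_i(s)\le\kappa_i+\varepsilon B/2\}$, $i=0,1$, cover $[\eta,1-\eta]$. The first contains $\eta$, because $k_0(\eta)-\kappa_0\le\eta\kappa_1/(1-\eta)\le\varepsilon B/2$. Symmetrically, the second contains $1-\eta$. By connectedness they have a common point $s$.

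There is $C$, depending only on $\eta$, such that $x^2e^{sx}\le C(e^{x/2}-1)^2$ for all real $x$. Hence the variance $V$ of $\ell$ under $Q_s$ is at most $3C\int(\sqrt{p_1}-\sqrt{p_0})^2\le6CB$.

By Chebyshev's inequality, the sum of the values of $\ell$ over the sample is within $2\sqrt{nV}$ of its mean on an event $G$ with $Q_s^n(G)\ge3/4$. On $G$, for $i=0,1$,

$$\ln\frac{dQ_s^n}{dP_i^n}\le nk_i(s)+2\sqrt{nV}\le n\kappa_i+\varepsilon nB+12C/\varepsilon.$$

One of $A\cap G$ and $A^c\cap G$ has $Q_s^n$-probability at least $3/8$. The lemma follows with $K=12C/\varepsilon+1$. □

PROOF OF LEMMA 4. We first find $s$ such that

$$\Psi(s)\ge(1-s)x+sy-\varepsilon B/2. \tag{17}$$

Since $k_0^\gamma+k_1^\gamma\ge D\ge x^\gamma+y^\gamma$, the closed sets $\{k_0\ge x\}$ and $\{k_1\ge y\}$ cover $[\eta,1-\eta]$. A common point satisfies (17). If there is none, one of the sets is the whole interval. If it is the first, then $\Psi(\eta)\ge(1-\eta)x$ and $\eta y\le\varepsilon B/4$, so $s=\eta$ works. The other case is symmetric.

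Let $\bar\ell$ be $\ell$ truncated to $[-M,M]$, where $M\ge2$, and put $f:=e^{s\bar\ell}$. On $\{\ell<-M\}$ we have $p_0\le3(\sqrt{p_0}-\sqrt{p_1})^2$. Therefore

$$\int fp_0\le e^{-\Psi(s)}+6e^{-\eta M}B.$$

Let $P$ have density $p$, with $nH^2(P,P_0)\le1$. We have $|f-1|\le e^M$ and $|f-1|\sqrt{p_0}\le2e^M|\sqrt{p_1}-\sqrt{p_0}|$. By the Cauchy–Schwarz inequality,

$$\begin{aligned}\int f(p-p_0)&=\int(f-1)(\sqrt p-\sqrt{p_0})^2+2\int(f-1)\sqrt{p_0}(\sqrt p-\sqrt{p_0})\\&\le2e^M/n+8e^M\sqrt{B/n}.\end{aligned}$$

Since $e^{\Psi(s)}<3$, it follows that

$$n\ln\int fp\le-n\Psi(s)+18e^{-\eta M}nB+6e^M+24e^M\sqrt{nB}.$$

Choose $M$ with $18e^{-\eta M}\le\varepsilon/4$. The right-hand side is then at most $-n\Psi(s)+\varepsilon nB/2+K$ for some $K=K(\varepsilon)$.

Let $A$ be the event that the sum of the values of $\bar\ell$ over the sample exceeds $n(x-y)$. By Markov's inequality and (17),

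$$\ln P^n(A)\le-sn(x-y)-n\Psi(s)+\varepsilon nB/2+K\le-nx+\varepsilon nB+K.$$

The bound for $A^c$ follows by exchanging $P_0$ and $P_1$, which replaces $(\bar\ell,s,x,y)$ by $(-\bar\ell,1-s,y,x)$. □
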